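\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{Thermodynamic optimization equalities in arbitrarily strong processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A test of optimality is most useful when a protocol can pass it without being compared with its competitors. The measurable equalities known to do this for the work require weak driving or linear forces. For overdamped isothermal processes, I derive equalities that hold at any driving strength. With complete control, one scalar equality between work statistics is necessary and sufficient for optimality. For a trap dragged over an anharmonic landscape, a local equality is necessary and sufficient at every distance, duration and temperature, provided that the trap stiffness is at least ten times the curvature of the landscape. I also bound the distance to the minimal work by the violation of the equalities, which gives a convergence criterion with a guaranteed error.
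\end{abstract}

\maketitle

\section{Introduction}

An experiment can try only finitely many protocols, so comparing their costs never shows that one of them is the best. An equality that holds at the optimum, and only there, removes this difficulty.

For weak drivings, Naz\'e~\cite{naze} rewrote the Euler-Lagrange equation of the work~\cite{ndb} as the equalities $\dot U=2\dot W=2\dot Q$ between rates of energy, work and heat. He asked what becomes of them at higher orders, in slow processes and in strong ones. For linear generalized Langevin equations, Loos \emph{et al.}~\cite{loos} showed that optimality is equivalent to a time-reversal symmetry of the protocol and of the mean trajectory. For nonlinear systems the available methods start from a model. They include optimal transport when the whole potential is controlled~\cite{aurell}, approximations for stiff traps~\cite{blaber}, and higher-order response theory~\cite{dambrosia}. For limited control, Zhong and DeWeese~\cite{zd} obtained exact necessary conditions from Pontryagin's principle. They left open whether these conditions have a unique solution, and they observed numerically that the optimal mean velocity is nearly constant.

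In this work, I express the exact conditions through the work done before and after each instant (Theorem~\ref{t1}), and I prove that equalities characterize the global optimum in two nonlinear settings. With complete control, which includes both examples of Ref.~\cite{naze}, a single equality between three numbers is enough (Theorem~\ref{t2}). For a stiff trap moved over an anharmonic landscape, the local equality has exactly one solution, however far and fast the trap is moved (Theorem~\ref{t3}). This proves the uniqueness and the nearly constant velocity of Ref.~\cite{zd} for that class. The equalities of Ref.~\cite{naze} are recovered at the lowest order and fail at the next one.

The application is a stopping rule for any search algorithm. I bound the work that could still be saved, first for general systems under a condition on the tested protocol (Theorem~\ref{t4}), and then for the dragged particle with constants that do not depend on the driving (Theorem~\ref{t5}).

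\section{Past and future work}

Consider a system whose coordinates $x$ lie on a torus or in $\mathbb R^d$ and obey
\be
dx_t=-\nabla H_t(x_t)\,dt+\sqrt2\,dB_t ,
\label{langevin}
\ee
in units where $k_BT$ and the mobility are one. It starts in the state $e^{-H_i}/Z_i$. A protocol is a potential $H_t$, $0\le t\le\tau$, smooth in $x$ and continuously differentiable in $t$. Jumps from $H_i$ to $H_0$, and from $H_\tau$ to the prescribed final potential $H_f$, are allowed. On $\mathbb R^d$, I assume that the second and higher derivatives in $x$ are bounded and that the densities decay fast enough for integration by parts, as they do in the examples. The work is
\be
W=(H_0-H_i)(x_0)+\int_0^\tau\dot H_t(x_t)\,dt+(H_f-H_\tau)(x_\tau).
\ee
I write $W^*$ for the infimum of $\av W$ over the allowed protocols, and $W_{\rm irr}$ for $\av W$ minus the free-energy difference.

Split $W=W_{<t}+W_{>t}$ at time $t$, with one jump in each part, and define
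\be
\phi_t(x)=-\ln\av{e^{-W_{<t}}\,|\,x_t=x},\qquad
w_t(x)=\av{W_{>t}\,|\,x_t=x},\qquad \chi=\phi-w .
\ee
These conditional averages can be estimated from records of position and work, without knowing $H_i$. Let $\rho_t$ be the density of $x_t$, $\av\cdot_t$ the average over it, and $L=\nabla^2-\nabla H_t\cdot\nabla$. The Hummer-Szabo identity~\cite{hs} states that $\rho_te^{-\phi_t}=e^{-H_t}/Z_i$. Therefore $\phi_t=H_t+\ln(Z_i\rho_t)$, and the forward and backward Kolmogorov equations read
\be
\partial_t\rho=\nabla\cdot(\rho\nabla\phi),\qquad
\partial_tw+Lw=-\dot H,\quad w_\tau=H_f-H_\tau .
\label{kolmogorov}
\ee
In particular, $\av{L\psi}_t=-\av{\nabla\psi\cdot\nabla\phi}_t$ for any function $\psi$.

\section{First Law of Thermodynamics}

The mean of any energy $h_t(x)$ changes by a power and a heat flux,
\be
\frac d{dt}\av h_t=\av{\dot h}_t-\av{\nabla h\cdot\nabla\phi}_t .
\label{firstlaw}
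\ee
Take $h=\phi$, for which $\av{\dot\phi}_t=\av{\dot H}_t$ and $\phi_0=H_0-H_i$. The entropy produced during the process is then a statistic of the work,
\be
\Sigma\equiv\int_0^\tau\av{|\nabla\phi|^2}_t\,dt
=\av W+\big\langle\ln\av{e^{-W}|x_\tau}\big\rangle\le W_{\rm irr}.
\label{sigma}
\ee
The last step uses Jensen's inequality and Jarzynski's equality.

The First Law also compares two protocols. Let $\tilde H=H+h$ have the same $H_i$ and $H_f$, mark its quantities by a tilde, and put $r=\tilde\phi-\phi$. Then
\be
\av{\tilde W}^\sim-\av W=\int_0^\tau\av{\nabla h\cdot\nabla\chi}^\sim_t\,dt
+\int_0^\tau\av{|\nabla r|^2}^\sim_t\,dt+D(\tilde\rho_\tau\|\rho_\tau),
\label{identity}
\ee
where $D$ is the relative entropy. This is an exact increment formula of the kind used in Krotov's method~\cite{krotov}.

Indeed, the energy $h$ vanishes before the first jump and after the last one. By Eq.~\eqref{firstlaw}, the mean work done through it is $\int\av{\nabla h\cdot\nabla\tilde\phi}^\sim_tdt$. By Eq.~\eqref{kolmogorov},
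\be
\frac d{dt}\av w^\sim_t=\av{-\dot H+(\tilde L-L)w}^\sim_t ,
\label{dw}
\ee
so the mean work done through $H$ along the new trajectories is $\av W-\int\av{\nabla h\cdot\nabla w}^\sim_tdt$. The left side of Eq.~\eqref{identity} thus equals $\int\av{\nabla h\cdot\nabla(\chi+r)}^\sim_tdt$. Finally, $h=r-\eta$ with $\eta=\ln(\tilde\rho/\rho)$, and the two forward equations give
\be
\frac d{dt}D(\tilde\rho_t\|\rho_t)=-\av{\nabla\eta\cdot\nabla r}^\sim_t .
\label{dD}
\ee
Integrating Eq.~\eqref{dD} completes the derivation.

\section{Thermodynamic optimization equalities}

\subsection{Optimization with limited control}

Let $H_t(x)=H(x,\lambda(t))$, with unconstrained parameters $\lambda$, and define
\be
G(t)=\av{\nabla\partial_\lambda H\cdot\nabla(\phi-w)}_t,\qquad
P(t)=\av{\nabla\phi\cdot\nabla w}_t .
\ee
Below, $\partial_\tau\av W$ is the derivative under a uniform stretching of the protocol in time.

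\begin{theorem}\label{t1}
For every protocol, $G(t)=\delta\av W/\delta\lambda(t)$, $\dot P=-\dot\lambda\cdot G$ and $\int_0^\tau P\,dt=-\tau\partial_\tau\av W$. An optimal protocol therefore satisfies, at all times,
\be
G(t)=0,\qquad P(t)=-\partial_\tau\av W .
\label{local}
\ee
\end{theorem}

\begin{proof}
The last two terms of Eq.~\eqref{identity} are nonnegative and add up to $\int\av{\nabla h\cdot\nabla r}^\sim_tdt$. By the Cauchy-Schwarz inequality their sum is at most $\int\av{|\nabla h|^2}^\sim_tdt$. Only the first term contributes at first order in $h$, which identifies $G$.

Next, $P=-\av{Lw}_t$. Differentiating with Eq.~\eqref{kolmogorov}, the terms $\av{L^2w}_t$ cancel and leave $\dot P=\av{\nabla\dot H\cdot\nabla w+L\dot H}_t=-\dot\lambda\cdot G$.

Stretching time by a factor $1+s$ is equivalent to taking $\tilde L=(1+s)L$. By Eq.~\eqref{dw}, this changes the mean work by $-s\int P\,dt+o(s)$.
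\end{proof}

Equations~\eqref{local} are the necessary conditions of Ref.~\cite{zd}, now written with measurable quantities. The conserved control Hamiltonian of that work is $P$, the work saved per unit of additional time.

These conditions are not sufficient in general. Take $H=-\cos(x-\lambda)$ on a circle, with $\lambda$ going from $0$ to $2\pi$. The protocol $\lambda(t)=\pi$ has $G=0$ by reflection symmetry. It costs positive work by Eq.~\eqref{sigma}, whereas $\lambda(t)=0$ costs none.

\subsection{Optimization with complete control}

I call a class of protocols \emph{complete} if, together with $H$, it contains $H+s\chi$ for small $|s|$, up to a function of time. The class of all smooth potentials on a torus is complete, and so is the class of all quadratic potentials in $\mathbb R^d$. The moving trap $(x-\lambda)^2/2$ and the stiffening trap $\lambda x^2/2$, with $\lambda\in\mathbb R$, are also complete. Indeed, $\chi$ is affine in $x$ for the first and affine in $x^2$ for the second.

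Besides $\Sigma$, given by Eq.~\eqref{sigma}, consider
\be
\mc V=\tfrac12\av{{\rm Var}(W|x_0)},\qquad \mc T=-\tau\,\partial_\tau\av W .
\ee

\begin{theorem}\label{t2}
Every protocol obeys $\mc V+\Sigma\ge2\mc T$. A protocol is optimal in a complete class if and only if
\be
\mc V+\Sigma=2\mc T .
\label{scalar}
\ee
In that case $\mc V=\Sigma=\mc T$, and the protocol is the unique minimizer among all potentials, up to a function of time.
\end{theorem}

\begin{proof}
It\^o's formula and Eq.~\eqref{kolmogorov} give $W-\av{W|x_0}=\sqrt2\int_0^\tau\nabla w\cdot dB$, so $\mc V=\int\av{|\nabla w|^2}_tdt$. With Eq.~\eqref{sigma} and Theorem~\ref{t1},
\be
\mc V+\Sigma-2\mc T=\int_0^\tau\av{|\nabla\chi|^2}_t\,dt .
\label{square}
\ee
By Eq.~\eqref{identity}, the right side is also the derivative of $\av W$ in the direction $h=\chi$. It therefore vanishes at an optimum of a complete class.

Conversely, if it vanishes, then $\nabla\phi=\nabla w$ and the three numbers coincide. The first term of Eq.~\eqref{identity} is then zero for every $h$, so no protocol costs less. Equal cost requires $\nabla r=0$. Equation~\eqref{dD} then gives $\tilde\rho=\rho$, and hence $\nabla h=0$.
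\end{proof}

Thus the equality does not have to be checked over a whole interval, as it does in Ref.~\cite{naze}. It involves only the total work, the two end positions, and the response to a change of duration. Unobserved coordinates cannot produce a false positive. Conditioning on only a part of $x_0$ and $x_\tau$ can only increase $\mc V$ and $\Sigma$, by Jensen's inequality.

The condition $\nabla\chi=0$ is the optimality system of Ref.~\cite{aurell} in other variables. The inequality $\mc T^2\le\mc V\Sigma$, which follows from the same three integrals, is the uncertainty relation of Koyuk and Seifert~\cite{ks} for the work, with the variance due to $x_0$ removed. Such relations can be saturated by a suitable choice of observable~\cite{dg,vu}. Theorem~\ref{t2} shows that an optimal protocol saturates this one with the work itself.

\subsection{Optimization in an anharmonic landscape}

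In a pulling experiment the control is far from complete. A single parameter moves the trap in
\be
H(x,\lambda)=\frac k2(x-\lambda)^2+E(x),\qquad x\in\mathbb R,
\label{pull}
\ee
from $0$ to $\delta\lambda$, and the shape of the density cannot be steered.

\begin{theorem}\label{t3}
Let $|E''|\le\epsilon k$ with $0<\epsilon\le1/10$. For every $\delta\lambda$, every $\tau>0$ and every temperature, exactly one protocol satisfies $G(t)=0$ on $[0,\tau]$, and it is the global minimizer of $\av W$. Its mean velocity $v=d\av x_t/dt$ has the sign of $\delta\lambda$ and obeys
\be
\min_tv^2\ge(1-3\epsilon^2)\max_tv^2 .
\label{speed}
\ee
\end{theorem}

The landscape may contain any number of barriers, of any height if they are wide enough. The particle may lag arbitrarily far behind the trap. The proof is given in Sec.~\ref{example}, together with an error bound.

\subsection{Weak drivings, higher orders and slow drivings}

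Let $H=H_i+\delta\lambda\,g(t)V$, where $g$ goes from $0$ to $1$, jumps included. Let $L_i$ be the generator of $H_i$, and let $\Psi(t)$ be the equilibrium autocovariance of $V$. To first order, by reversibility,
\be
\phi_t=\delta\lambda\int_{[0,t]}e^{(t-s)L_i}V\,dg(s),\qquad
w_t=\delta\lambda\int_{(t,\tau]}e^{(s-t)L_i}V\,dg(s).
\ee
Since $\dot\Psi(t)=-\av{\nabla V\cdot\nabla e^{tL_i}V}_0$ for $t>0$ and $\dot\Psi$ is odd,
\be
G(t)=-\delta\lambda\int_{[0,\tau]}\dot\Psi(t-s)\,dg(s)
=\delta\lambda\Big[\dot\Psi(\tau-t)-\int_0^\tau\ddot\Psi(t-s)g(s)\,ds\Big]
\ee
at this order. The rates defined in Ref.~\cite{naze} therefore satisfy $\dot U-2\dot Q=\delta\lambda\,g\,G$. The weak equalities are the lowest order of $G=0$, multiplied by $g$.

The factor $2$ is specific to that order. The energy and heat of Ref.~\cite{naze} are the second-order expansions of $U=\delta\lambda\av V_\tau$ and $Q=U-\av W$. If only the final jump is changed, $\av W$ is affine in $\delta\lambda$ with slope $\av V_\tau$. The function $W^*(\delta\lambda)$ is the lower envelope of these lines. Wherever it is differentiable, an optimal protocol thus has $U=\delta\lambda\,dW^*/d\delta\lambda$. When the quantities are expanded in $\delta\lambda$, their terms of order $n$ obey
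\be
U_n=nW^*_n,\qquad Q_n=(n-1)W^*_n .
\ee

The third order is present already for the stiffening trap. Take initial stiffness one and let $\sigma(t)$ be the standard deviation of $x$. Then~\cite{ss}
\be
\av W=\int_0^\tau\dot\sigma^2dt-\ln\sigma(\tau)+\tfrac12(1+\delta\lambda)\sigma(\tau)^2-\tfrac12 .
\ee
The optimal $\sigma$ is linear in time, with $\sigma(\tau)=1-c\,\delta\lambda+O(\delta\lambda^2)$ and $c=\tau/(2+2\tau)$. Hence $W^*_3=(c^2/2+c^3/3)\,\delta\lambda^3$, and the weak equalities fail at third order for every $\tau>0$.

For slow drivings, the usual adiabatic approximation gives $\nabla\phi\simeq\nabla w\simeq-\dot\lambda\nabla L^{-1}(V-\av V_{\rm eq})$ away from the end points. At this leading order $P\simeq\zeta(\lambda)\dot\lambda^2$, with $\zeta$ the friction coefficient. The constancy of $P$ then becomes the known rule of constant excess power~\cite{sb,sc}. None of the theorems uses this approximation.

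\section{Convergence criterion}

A search stops when the equalities hold only approximately, so one needs to know how much work could still be saved. Let $H=H_i+\lambda V$, up to a function of the scalar $\lambda$, in any dimension. For the protocol under test, define
\begin{align}
\Lambda&=\exp\int_0^\tau{\rm Lip}(\nabla\phi_t)\,dt, &
\nu&=\av{|\nabla V|^2}_0^{1/2}-{\rm Lip}(\nabla V)\sqrt{\tau W_{\rm irr}},\nonumber\\
C_1&=\sup_t{\rm Lip}(\nabla V\cdot\nabla\chi_t), &
C_2&=\sup_t{\rm Lip}(\nabla^2V+\nabla V\cdot\nabla\ln\rho_t),
\end{align}
where Lip is the Lipschitz constant in $x$. Put $M=1/\nu+\tau\Lambda C_2/\nu^2$ and $\kappa=\tau\Lambda C_1M$.

\begin{theorem}\label{t4}
If these constants are finite, $\nu>0$ and $\kappa<1$, then
\be
\av W-W^*\le\frac{\tau M^2}{4(1-\kappa)}\,\sup_tG(t)^2 .
\ee
In particular, $G=0$ then implies global optimality.
\end{theorem}

\begin{proof}
Consider a competitor $\lambda+\theta$ that costs no more than $\lambda$, and let $R^2=\int\av{|\nabla r|^2}^\sim_tdt$. Start the flows $\dot X=-\nabla\phi(X)$ and $\dot{\tilde X}=-\nabla\tilde\phi(\tilde X)$ at a common point drawn from $\rho_0$. By Eq.~\eqref{kolmogorov}, their laws are $\rho_t$ and $\tilde\rho_t$. Gr\"onwall's lemma bounds their root-mean-square distance by $\Lambda\sqrt\tau R$. Hence
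\be
|\av\psi^\sim_t-\av\psi_t|\le{\rm Lip}(\psi)\,\Lambda\sqrt\tau R .
\label{lip}
\ee
Also $\av{|\tilde X_t-\tilde X_0|^2}\le\tau\tilde\Sigma\le\tau W_{\rm irr}$, so $\av{|\nabla V|^2}^\sim_t\ge\nu^2$. Multiplying $\theta\nabla V=\nabla r-\nabla\eta$ by $\nabla V$ and integrating by parts gives
\be
\theta\av{|\nabla V|^2}^\sim_t=\av{\nabla V\cdot\nabla r}^\sim_t+\av{\nabla^2V+\nabla V\cdot\nabla\ln\rho}^\sim_t .
\ee
The last function has zero mean under $\rho_t$, so Eq.~\eqref{lip} yields $\int|\theta|\,dt\le M\sqrt\tau R$. By Eqs.~\eqref{identity} and \eqref{lip}, the difference of the two mean works is at least $(1-\kappa)R^2-M\sqrt\tau R\sup|G|$. Minimizing over $R$ gives the claim.
\end{proof}

On a torus at fixed $\tau$, the functions $\phi$ and $w$ and their derivatives in $x$ vanish with the amplitude of the protocol. For every such system with nonconstant $V$, the condition therefore holds up to a finite amplitude. For quadratic $H_i$ and linear $V$, a case covered by Ref.~\cite{loos}, one has $\kappa=0$. In general, however, the condition can fail for long or strong processes. The following example has no such restriction.

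\subsection{Example: Brownian particle dragged over a landscape}
\label{example}

Consider Eq.~\eqref{pull}, with units of length and time such that $k=1$. This rescaling leaves $\epsilon$ unchanged.

A small $G$ is a poor criterion for slow processes, even when $E=0$. In that case, add $\delta\lambda\,\psi(t/\tau)$ to the optimal mean position, with $\psi$ smooth and supported inside $(0,1)$. This gives $G(t)=-2\int_t^\tau e^{t-s}\dot v(s)\,ds=O(\delta\lambda/\tau^2)$, so the error function of Ref.~\cite{naze} tends to zero as $\tau\to\infty$. Yet $\av W/W^*$ tends to $1+\int_0^1\psi'^2$. The second equality in Eq.~\eqref{local} must be monitored as well. With $\bar v=\max|v|$ and $K=P+vG$, define the error function
\be
\varrho=\max_t\ \max\Big\{|G(t)|,\ \frac{|K(t)-K(\tau)|}{\bar v}\Big\}.
\ee

\begin{theorem}\label{t5}
Under the hypothesis of Theorem~\ref{t3}, let $\delta\lambda>0$. Every protocol with $v\ge\bar v/2>0$ and $|G|\le\bar v/4$ obeys
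\be
\av W-W^*\le(1+4\tau)\varrho^2 .
\label{gap}
\ee
\end{theorem}

For comparison, $W^*=(2+\tau)v^2$ when $E=0$, so $\varrho/\bar v$ measures a relative error. I prove Theorems~\ref{t3} and \ref{t5} together. The main step compares two protocols at equal mean position instead of equal time, in the spirit of the classical fields of extremals.

\emph{Step 1: the mean position as control.} Let $m=\av x_t$ and $F=\av{E'}_t$. The average of Eq.~\eqref{langevin} is $\lambda=m+v+F$, and the initial equilibrium gives $m(0)+F(0)=0$. The centered coordinate $y=x-m$ obeys
\be
dy=-(y+b)\,dt+\sqrt2\,dB,\qquad b=E'(m+y)-F .
\ee
This equation involves the protocol only through $m$. Paths $m(t)$ with the given starting point therefore correspond one-to-one to protocols. Up to a constant, $\av W=\int(\lambda-m)\,d\lambda$ equals
\be
J=\int_0^\tau(v^2+Fv)\,dt+\tfrac12[m(\tau)-\delta\lambda]^2 .
\label{J}
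\ee

Let $\gamma$ be the standard Gaussian density, and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\gamma)$. The adjoint of $\partial_y$ is $a^\dagger=y-\partial_y$. The operator $N=a^\dagger\partial_y$ has eigenvalue $n$ on the Hermite polynomial of degree $n$. For $\psi$ of zero Gaussian mean put $\|\psi\|_j=\|N^{j/2}\psi\|$. The Hermite expansion gives
\be
\|\psi\|\le\|\psi\|_1=\|\psi'\|,\quad
\|a^\dagger\psi\|_{-1}=\|\psi\|,\quad
\|a^\dagger\psi\|\le\sqrt2\|\psi\|_1,\quad
\|y\psi\|\le(1+\sqrt2)\|\psi\|_1 .
\label{hermite}
\ee
Let $\Pi$ project on the space $\mc S$ spanned by the degrees $n\ge2$. On $\mc S$ one has $\|\psi\|_{j+1}\ge\sqrt2\|\psi\|_j$ and $\|\psi'\|_1\le\|\psi\|_2$.

Write the density of $y$ as $f\gamma$, with $f=1+q$. Normalization and centering mean that $q\in\mc S$. Let $\bar F(m)$ be the Gaussian mean of $E'(m+y)$, and let $u=E'(m+y)-\bar F$. Then $F=\bar F+(u,q)$ and $b=u-(u,q)$, with $\|u\|_1\le\epsilon$ and $|u|\le\epsilon\sqrt{1+y^2}$. The product $bf$ has zero Gaussian mean, and the Fokker-Planck equation is
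\be
\dot q=A(m,q)\equiv-Nq-a^\dagger(bf).
\label{q}
\ee

\emph{Step 2: the shape of the density.} Suppose that $\|q\|_1\le2\epsilon$. Then $\|q\|\le0.15$, $\|f\|\le1.01$ and $|(u,q)|\le0.15\epsilon$. For $\psi$ of zero mean, Eq.~\eqref{hermite} gives $\|u\psi\|\le2.62\epsilon\|\psi\|_1$, and so
\be
\|b\psi\|\le2.8\,\epsilon\|\psi\|_1 .
\label{b}
\ee
It follows that $\|a^\dagger(bf)\|\le\sqrt2\,\|E''f+bq'\|\le1.5\epsilon+0.4\|q\|_2$, and
\be
\tfrac12\frac d{dt}\|q\|_1^2\le-\|q\|_2\,(0.6\|q\|_2-1.5\epsilon).
\ee
The right side is negative when $\|q\|_1=2\epsilon$. The ball $\|q\|_1\le2\epsilon$ is thus invariant for \emph{every} continuous path $m$. The same estimate holds for Hermite truncations, and provides the solution of Eq.~\eqref{q} by the Galerkin method.

The derivative of $A$ in $q$ is $A_qz=-Nz-a^\dagger[bz-(u,z)f]$. For $\psi,z\in\mc S$ one has $(\psi,(A_q+N)z)=-(\psi',bz)+(u,z)(\psi',q)$. Inside the ball, Eq.~\eqref{b} then gives
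\be
|(\psi,(A_q+N)z)|\le0.3\min\{\|\psi\|_1\|z\|_1,\ \|\psi\|_2\|z\|\}.
\label{Aq}
\ee
The ball is convex and $|\partial_mb|\le2\epsilon$. Therefore, with $z=\tilde q-q$,
\be
(z,A(m,\tilde q)-A(m,q))\le-0.7\|z\|_1^2,\qquad\|\partial_mA\|_{-1}\le2.02\,\epsilon .
\label{contract}
\ee

The initial state lies in the ball. Indeed, hold $m=m(0)$ and start from $q=0$. By Eq.~\eqref{contract}, the solution converges to a stationary point of Eq.~\eqref{q} in the ball, which is a canonical state with mean $m(0)$. It is the initial state, because the canonical mean increases strictly with $\lambda$.

I will use twice the following observation. If $z\in\mc S$ starts at zero and obeys $\frac12\frac d{dt}\|z\|_j^2\le-0.7\|z\|_{j+1}^2+c\|z\|_{j+1}$, then $\|z\|_j\le c/(0.7\sqrt2)\le1.02c$. Apply it with $j=0$ to $z=\dot q$, which solves $\dot z=A_qz+v\,\partial_mA$ and starts at zero. Since also $\|\dot q\|_{-1}=\|q'+b+bq\|\le(2+1.15+0.56)\epsilon$,
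\be
\|\dot q\|\le2.1\,\epsilon\bar v,\qquad\|\dot q\|_{-1}\le\epsilon\min\{1.5\bar v,\,4\}.
\label{qdot}
\ee
From $\dot F=\av{E''}_tv+(u,\dot q)$ it follows that
\be
|\dot F|\le0.13|v|\qquad\text{whenever }|v|\ge\bar v/2 .
\label{Fdot}
\ee

\emph{Step 3: the future work.} Here $\av{\phi'}_t=-v$, so $G=v+\av{w'}_t$. The function $\hat w(y)=w_t(m+y)$ solves $-\partial_t\hat w=-N\hat w-b\hat w'+\dot H$. Both $\dot H$ and $w_\tau$ are affine in $y$. Let $p=\Pi\hat w$, so that $\hat w'=p'-(f,p')+G-v$. Projecting on $\mc S$ gives
\be
-\dot p=A_q^*\,p+(v-G)\Pi u,\qquad p(\tau)=0 .
\label{p}
\ee
Moreover, $P=-\int w\,\partial_t\rho\,dx=-v\av{w'}_t-(p,\dot q)$ and $w_\tau'=\lambda(\tau)-\delta\lambda$. Hence
\be
K=v^2-(p,\dot q),\qquad G(\tau)=(2v+m+F)(\tau)-\delta\lambda .
\label{K}
\ee

If $|G|\le\bar v/4$, the source in Eq.~\eqref{p} has norm at most $0.9\epsilon\bar v$, because $\|\Pi u\|\le\epsilon/\sqrt2$. Then
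\be
\|p\|_1\le\epsilon\bar v,\qquad
\|p\|\le\epsilon\bar v\min\{1,\tau-t\},\qquad
\|\dot p\|_{-1}\le2\epsilon\bar v .
\label{pb}
\ee
The first bound is the observation of Step 2, used backward in time with $j=1$ and Eq.~\eqref{Aq}. The second follows from the first and from $(p,A_qp)\le0$. The third follows from $\|A_q^*p\|_{-1}\le1.3\|p\|_1$.

\emph{Step 4: solutions of the equality.} Let $G=0$ on $[0,\tau]$. By Theorem~\ref{t1}, $K=P$ is constant. Equations~\eqref{qdot}, \eqref{K} and \eqref{pb} give $|v^2-P|\le1.5\epsilon^2\bar v^2$, which proves Eq.~\eqref{speed}. So $v$ either vanishes identically or keeps its sign. By Eq.~\eqref{K}, $\delta\lambda=2v(\tau)+\int(v+\dot F)\,dt$, and Eq.~\eqref{Fdot} shows that $v$ has the sign of $\delta\lambda$.

For $\delta\lambda=0$, the only solution is thus $v=0$. For $\delta\lambda>0$, every solution meets the hypotheses of Theorem~\ref{t5} with $\varrho=0$. The case $\delta\lambda<0$ follows by reflection.

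\emph{Step 5: existence of a minimizer.} Since $|\bar F'|\le\epsilon$ and $|(u,q)|\le0.15\epsilon$, Eq.~\eqref{J} gives $J\ge\frac12\int v^2dt-{\rm const}$. A minimizing sequence has a subsequence along which $v$ converges weakly in $L^2$ and $m$ converges uniformly. By Eq.~\eqref{contract}, $F$ converges uniformly too, so the limit minimizes $J$. Its first variation vanishes, which reads
\be
2v+F=\delta\lambda-m(\tau)-\int_t^\tau[v\,\partial_mF+(p,\partial_mA)]\,ds ,
\ee
where $p$ solves Eq.~\eqref{p} with $G$ replaced by zero. This shows that $v$ is continuous, and then that $F$ and $v$ are continuously differentiable. The minimizer is therefore a protocol in the sense of Sec.~II, and it has $G=0$ by Theorem~\ref{t1}.

\emph{Step 6: comparison at equal mean position.} Let $m$ satisfy the hypotheses of Theorem~\ref{t5}. Let $\tilde m$ be a minimizer, which is increasing by Step 4. Continue $m$ beyond $\tau$ with the constant velocity $v(\tau)$, continue $q$ by Eq.~\eqref{q}, and set $p=0$ there. Equations~\eqref{qdot} and \eqref{Fdot} remain valid. Equation~\eqref{p} also remains valid if $G$ is read as $v$ beyond $\tau$, and $v^2-(p,\dot q)$ keeps the value $K(\tau)=v(\tau)^2$.

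Define $s(t)$ by $m(s(t))=\tilde m(t)$. From now on, quantities with a tilde are evaluated at $t$, while $v,q,p,u,G,K,\dot q,\dot p$ are evaluated at $s(t)$. Put
\be
e=\tilde v-v,\quad z=\tilde q-q,\quad S=s(\tau),\quad\Delta=\tilde m(\tau)-m(\tau),\quad
Y^2=\int_0^\tau e^2dt,\quad Z^2=\int_0^\tau\|z\|_1^2dt .
\ee
Since $ds/dt=1+e/v$,
\be
\frac{dz}{dt}=A(m,\tilde q)-A(m,q)-\frac ev\dot q=A_qz+(u,z)a^\dagger z-\frac ev\dot q,\qquad z(0)=0 .
\label{z}
\ee
By Eq.~\eqref{qdot}, $\|\dot q\|_{-1}/v\le\alpha\equiv\epsilon\min\{3,8/\bar v\}$, so that $\alpha\le0.3$ and $\bar v\alpha^2\le24\epsilon^2$. Equation~\eqref{contract} gives $\frac12\frac d{dt}\|z\|^2\le-0.7\|z\|_1^2+\alpha|e|\,\|z\|_1$. Integrating,
\be
Z\le1.5\,\alpha Y,\qquad\sup_t\|z\|\le\alpha Y .
\label{zb}
\ee

Let $J_S$ be Eq.~\eqref{J} for the path $m$ with $\tau$ replaced by $S$. Since $v\,ds=\tilde v\,dt$ and $\tilde F-F=(u,z)$,
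\be
\tilde J-J_S=\int_0^\tau[e^2+ve+e(u,z)+v(u,z)]\,dt .
\ee
The last term is eliminated with Eqs.~\eqref{p} and \eqref{z}, which give
\be
\frac d{dt}(p,z)=\frac ev[(\dot p,z)-(p,\dot q)]-(v-G)(u,z)+(u,z)(p',z).
\ee
The terms without $z$ that are linear in $e$ then add up to $Ke/v$. Their constant part integrates to $K(\tau)(S-\tau)$. By Eq.~\eqref{K},
\be
J_S-J+K(\tau)(S-\tau)=\int_\tau^S\Big\{[v-v(\tau)]^2+v\,[G(\tau)+m+F-(m+F)(\tau)]\Big\}ds .
\ee
Collecting everything, $\tilde J-J=Y^2+I_1+I_2+I_3+I_4$, with
\begin{align}
I_1&=\int_0^\tau\Big[e(u,z)+\frac ev(\dot p,z)+(u,z)(p',z)\Big]dt,\nonumber\\
I_2&=\int_{s(t)\le\tau}\Big[\frac ev\big(K-K(\tau)\big)+G\,(u,z)\Big]dt,\nonumber\\
I_3&=G(\tau)\Delta+\int_\tau^S[m+F-(m+F)(\tau)]\,v\,ds,\nonumber\\
I_4&=\begin{cases}
v(\tau)\int_{s(t)>\tau}(u,z)\,dt,&S>\tau,\\[3pt]
-(p,z)|_{t=\tau}-\int_S^\tau[v-v(\tau)]^2ds,&S\le\tau .
\end{cases}
\end{align}
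Equations~\eqref{Fdot}, \eqref{pb} and \eqref{zb} bound the first three terms:
\begin{align}
|I_1|&\le5\epsilon YZ+\epsilon^2\bar vZ^2\le0.24\,Y^2,\nonumber\\
|I_2|&\le\varrho\sqrt\tau\,(2Y+\epsilon Z)\le2.05\,\varrho\sqrt\tau\,Y,\nonumber\\
I_3&\ge0.435\,\Delta^2-\varrho|\Delta| .
\end{align}

If $S>\tau$, let $\ell$ be the length of the interval where $s(t)>\tau$. Integrating $v(\tau)=\tilde v-e$ over it gives $v(\tau)\le\Delta/\ell+Y/\sqrt\ell$. Therefore
\be
|I_4|\le\epsilon\,(\Delta\sup\|z\|+YZ)\le0.03\,\Delta Y+0.045\,Y^2 .
\ee
If $S\le\tau$, then $\bar v(\tau-S)\le2|\Delta|$, and Eqs.~\eqref{pb} and \eqref{zb} bound the boundary term by $0.06|\Delta|Y$. Also $v^2-v(\tau)^2=K-K(\tau)+(p,\dot q)$ and $v+v(\tau)\ge\bar v$, so $|v-v(\tau)|\le\varrho+2.1\epsilon^2\bar v\sqrt{\tau-s}$. The integral in $I_4$ is thus at most $2\tau\varrho^2+0.002\Delta^2$.

In both cases $I_4\ge-0.06Y^2-0.035\Delta^2-2\tau\varrho^2$. Adding the four bounds,
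\be
W^*-\av W\ge0.7\,Y^2+0.4\,\Delta^2-2.05\,\varrho\sqrt\tau\,Y-\varrho|\Delta|-2\tau\varrho^2 .
\label{final}
\ee
The minimum of the right side over $Y$ and $\Delta$ is at least $-(0.63+3.51\tau)\varrho^2$. This proves Theorem~\ref{t5}.

For a solution of $G=0$ one has $\varrho=0$, and the left side of Eq.~\eqref{final} is not positive. Hence $Y=0$, so $s(t)=t$ and $m=\tilde m$. With Steps 4 and 5, this proves Theorem~\ref{t3}.\hfill$\square$

\section{Final remarks}

For overdamped dynamics, optimality can be certified by equalities at any driving strength. The proportionality between energy, work and heat found in weak processes is the lowest order of a balance between past and future work. With complete control, this balance reduces to the single equality~\eqref{scalar}. For a stiff trap in an anharmonic landscape it selects one protocol, the optimal one, and its violation bounds the work that could still be saved.

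The results have limits. They concern the mean work and do not cover inertia. The local equalities require observing all the coordinates, and the exponential averages need many samples when the dissipation is large. The constant $1/10$ has not been optimized. Two questions remain open. Does Theorem~\ref{t3} hold whenever the total potential is uniformly convex? Does uniqueness survive in the bistable potentials studied numerically in Ref.~\cite{zd}?

\end{document}
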